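\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,cite,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\N}{\mathsf{N}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\la}{\lambda}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\begin{center}
\textbf{\LARGE Complete spectrum of $\mathcal U_q(\widehat{gl_n})$ lattice models:\\[4pt] a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{20pt}

\begin{itemize}
\item[] \textbf{Abstract.} We give a short, self-contained proof of the theorem of Maillet and Niccoli which describes the transfer matrix spectrum of the twisted inhomogeneous $\mathcal U_q(\widehat{gl_n})$ chain by $\N$ polynomial equations of degree $n$, with eigenvectors that factorize in a separation of variables (SoV) basis. The equations have no solution at infinity, so they have at most $n^{\N}$ solutions. A deformation of the twist matrix away from $q=1$ supplies that many. No induction on the rank is needed, and the action of the transfer matrix on the SoV basis is never computed. The description of the eigenvalues is obtained for all inhomogeneities outside an explicit set. The quantum spectral curve follows by linear algebra. Examples show that the sum rules and the genericity of $q$, which we make explicit in the statement, cannot be omitted.
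\end{itemize}

\tableofcontents

\section{Introduction}

In this paper we reprove the main result of Maillet and Niccoli \cite{MN}. It concerns the chain of $\N$ vector representations of $\mathcal U_q(\widehat{gl_n})$, with inhomogeneities $\xi_a$ and a diagonal twist $K$ having distinct eigenvalues. Their Theorem 5.1 states that the fusion relations, evaluated at the points $\xi_a$, determine the spectrum of the transfer matrix $T_1(\la)$. It also states that this spectrum is simple and that the eigenvectors factorize in a basis generated by the $T_1(\xi_a)$. Their Theorem 5.2 restates the result as a difference equation, the quantum spectral curve.

The fusion relations go back to \cite{KRS,KR}, and quantum separation of variables to Sklyanin \cite{Skl}. The basis used here was introduced in \cite{MN18}. The difficult point is that every solution of the fusion equations is an eigenvalue, and \cite{MN} offers two arguments for it. The first expands the action of $T_1$ on each basis covector by repeated interpolation and fusion. It is written out for $n=3$ in \cite[Appendix A]{MN}, and for all $n$ in the rational case in \cite{MNY}. The second \cite[Appendix B]{MN}, written for the rational chain, uses B\'ezout's theorem (see also \cite{MNb}). To apply it, the authors set one eigenvalue of $K$ to zero and enumerate all solutions by induction on the rank. For rational chains, completeness is also known for the Wronskian equations, through the structure of the Bethe algebra \cite{MTV,CLV}.

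Our proof keeps the B\'ezout count and replaces the rest of the argument by three observations.
\begin{enumerate}
\item The top-degree part of the system is the system with \emph{zero} twist, and a count of roots shows that this has only the zero solution. Hence there are at most $n^{\N}$ solutions.
\item If the twist is allowed to depend on the weight, all weight spaces solve \emph{one and the same} system. The weight is recovered afterwards from the values at $\la=0$.
\item At $q=1$ the normalized operator $T_1(\xi_a)$ is just $K$ acting on site $a$. This gives $n^{\N}$ solutions, and also the SoV basis.
\end{enumerate}
The count of roots in the first point adapts a step of \cite[Appendix B]{MN}. The idea of degenerating $T_1(\xi_a)$ to $K$ comes from \cite{MN18}, where a different limit is used. Li, Liu and Batchelor \cite{LLB} recently combined the absence of solutions at infinity with B\'ezout's theorem for a different model, the periodic clock chain. Apart from the Yang--Baxter equation and the commutativity of transfer matrices that it implies, we quote only the theorems of B\'ezout and Rouch\'e. In particular the fusion relations are proved below.

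Two hypotheses have to be made explicit, because the printed statements of \cite{MN} are false without them. First, the solutions must have the right asymptotics at both $\la=0$ and $\la=\infty$. These conditions are the sum rules of \cite[Corollary 4.1]{MN}; the rank one theorem of \cite{MN18} does include its sum rule. Second, for a given $K$ one must exclude finitely many values of $q$ besides the roots of unity. This is how we read the general values of the parameters in the abstract of \cite{MN}. Every diagonal $K$ with distinct eigenvalues is covered.

The paper has two further sections and an appendix. Section 2 contains the fusion relations and the SoV basis. Section 3 proves the discrete characterization, derives the quantum spectral curve, and treats the non-diagonal twists which \cite{MN} considers for $n=3$. Appendix A contains the counterexamples.

\section{Transfer matrices for vector representations of $\mathcal U_q(\widehat{gl_n})$}

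Let $V=\mathbb C^n$, $n\ge2$, with basis $e_k$ and matrix units $E_{kp}$. Write $[z]=z-z^{-1}$ and $s_{kp}=1-2(p-k)/n$. The $R$-matrix in the principal gradation is\footnote{This is the matrix of \cite[Section 2]{MN} when $n=3$. In the general formula of \cite[Section 4]{MN}, $q$ and $1/q$ are interchanged in the first term, which we take to be a misprint. Fractional powers are defined by fixing $n$-th roots of $q$, $\la$ and the $\xi_a$.}
\begin{equation}
R(\la)=\sum_{k,p}[\la q^{\delta_{kp}}]\,E_{kk}\otimes E_{pp}
+[q]\sum_{k<p}\bigl(\la^{s_{kp}}E_{kp}\otimes E_{pk}+\la^{-s_{kp}}E_{pk}\otimes E_{kp}\bigr).
\end{equation}
It commutes with $K\otimes K$ for diagonal $K$ and satisfies \cite{BVV,Jim}
\begin{equation}\label{YB}
R_{12}(\la/\mu)R_{13}(\la)R_{23}(\mu)=R_{23}(\mu)R_{13}(\la)R_{12}(\la/\mu).
\end{equation}
Three more properties can be read off from the definition.
\begin{itemize}
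\item[(R1)] $R(1)=[q]P$, where $P$ is the flip. The matrix $\hat R(\la)=R(\la)/[\la]$ is the identity at $q=1$, and it tends to $q^{\pm\sum_kE_{kk}\otimes E_{kk}}$ as $\la^{\pm1}\to\infty$.
\item[(R2)] For $q^2\ne1$, the image $\Lambda$ of $R_{12}(1/q)$ is spanned by the vectors $e_k\otimes e_p-q^{s_{kp}}e_p\otimes e_k$ with $k<p$, and $R_{21}(q)\Lambda=0$.
\item[(R3)] If $D(\la)=\diag(\la^{2k/n})_{k=1}^n$, the entries of $D_1(\la)^{-1}R_{12}(\la/\xi)D_1(\la)$ are linear combinations of $\la$ and $\la^{-1}$.
\end{itemize}

On $\cH=V^{\otimes\N}$, with $K=\diag(\kk_1,\dots,\kk_n)$, put
\begin{equation}
M_0(\la)=K_0R_{0\N}(\la/\xi_{\N})\cdots R_{01}(\la/\xi_1),\qquad
T_1(\la)=\tr_0M_0(\la),\qquad d(\la)=\prod_{a=1}^{\N}[\la/\xi_a].
\end{equation}
The $T_1(\la)$ commute by \eqref{YB}. They preserve each weight space $\cH_\nu$, spanned by the vectors $e_{w_1}\otimes\dots\otimes e_{w_{\N}}$ in which each letter $i$ occurs $\nu_i$ times. An eigenvalue of $T_1$ means the eigenvalue function of a common eigenvector. We write $q^\nu=\diag(q^{\nu_i})$, and $\sigma_m(A)$ for the $m$-th elementary symmetric function of the entries of a diagonal matrix $A$. Except when we specialize to $q=1$, we always assume that
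\begin{equation}\label{adm}
\text{the numbers } q^{2r}\xi_a^2\quad(0\le r<n,\ 1\le a\le\N)\ \text{ are nonzero and distinct.}
\end{equation}

\subsection{Basic properties of the fused transfer matrices}

Let $W_m\subset V^{\otimes m}$ consist of the tensors which lie in $\Lambda$ in every pair of adjacent factors. By (R2), the coefficient of a word in such a tensor vanishes if a letter is repeated, and is multiplied by $-q^{s_{kp}}$ when adjacent letters $k<p$ are put in decreasing order. So $W_m$ has one basis vector for each $m$-element subset of $\{1,\dots,n\}$, supported on the orderings of that subset. In particular $\tr_{W_m}A^{\otimes m}=\sigma_m(A)$ for diagonal $A$. For $1\le m\le n$ define
\begin{equation}\label{Tm}
T_m(\la)=\tr_{W_m}M_{0_m}(\la)\cdots M_{0_1}(\la/q^{m-1}),\qquad
U_m(\la)=\frac{T_m(\la)}{\prod_{r=0}^{m-1}d(\la/q^r)},
\end{equation}
and $T_0=U_0=1$. The following properties are classical \cite{KRS,KR}.

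\begin{proposition}\label{fusion}
For any diagonal $K$, the following hold on $\cH_\nu$.
\begin{itemize}
\item[(a)] $U_m$ is a rational function of $\la^2$ whose only possible poles are simple poles at the $\xi_a^2$, and $U_m(\infty)=\sigma_m(Kq^{\nu})$, $U_m(0)=\sigma_m(Kq^{-\nu})$.
\item[(b)] $U_n(\la)=\det K\;d(q\la)/d(\la)$.
\item[(c)] $T_m(\xi_a)=T_1(\xi_a)\,T_{m-1}(\xi_a/q)$ for all $a$ and $2\le m\le n$.
\end{itemize}
\end{proposition}

\begin{proof}
The product in \eqref{Tm} equals $K^{\otimes m}\cL_{\N}(\la/\xi_{\N})\cdots\cL_1(\la/\xi_1)$, where $\cL_a(z)=R_{0_ma}(z)\cdots R_{0_1a}(z/q^{m-1})$. Two consecutive factors of $\cL_a$ have the form $B(z)=R_{23}(z)R_{13}(z/q)$. Here $1,2$ are adjacent auxiliary spaces, on which the other factors do not act, and $3$ is the site. By \eqref{YB} and (R1),
\begin{gather*}
B(z)R_{12}(1/q)=R_{12}(1/q)R_{13}(z/q)R_{23}(z),\\
B(1)=[q]R_{12}(1/q)P_{23},\qquad B(q)=[q]P_{13}R_{21}(q).
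\end{gather*}
Thus $B(z)$ preserves $\Lambda\otimes V$, $B(1)$ maps into it, and $B(q)$ kills it. Consequently:
\begin{itemize}
\item $\cL_a(z)$ preserves the auxiliary subspaces $W_m\subset W_{m-1}\otimes V$;
\item $\cL_a(1)$ maps $W_{m-1}\otimes V$ into $W_m$;
\item $\cL_a(q^r)$ vanishes on $W_m$ for $0<r<m$.
\end{itemize}
At $\la=\xi_a$ the traces over $W_m$ and over $W_{m-1}\otimes V$ therefore agree, which is (c).

Conjugating by $D(\la)^{\otimes m}$ and using (R3), we see that $\la^{m\N}T_m(\la)$ is a polynomial in $\la^2$. It vanishes at $\la=q^r\xi_a$ for $0<r<m$, and (R1) gives the limits of $U_m$. This proves (a).

Finally, $W_n$ is a line, so $U_n$ is $\det K$ times the product of the $U_n$ of the untwisted one-site chains. By (a), the $a$-th factor has at most one simple pole and takes the values $q$ and $q^{-1}$ at $\infty$ and $0$. It is therefore $[q\la/\xi_a]/[\la/\xi_a]$, which gives (b).
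\end{proof}

\subsection{SoV covector basis from the point $q=1$}

Put
\begin{equation}\label{X}
X_a=\frac{T_1(\xi_a)}{[q]\prod_{b\ne a}[\xi_a/\xi_b]}
=\tr_0K_0\hat R_{0\N}(\xi_a/\xi_{\N})\cdots P_{0a}\cdots\hat R_{01}(\xi_a/\xi_1).
\end{equation}
This is a Laurent polynomial in $q$, rational in the $\xi_b^{1/n}$. By (R1),
\begin{equation}\label{q1}
X_a=K_a\qquad\text{at } q=1 .
\end{equation}
For fixed $K$, we say that a property holds \emph{generically} if it holds outside the zero set of a nonzero polynomial in $q$ and the $\xi_b^{1/n}$. For all but finitely many $q$, it then holds for almost all inhomogeneities.

\begin{lemma}\label{basis}
Let the $\kk_i$ be distinct, and let $\langle S|$ be a covector with no zero coordinate. Generically the $X_a$ have $n^{\N}$ distinct joint eigenvalues, and the covectors
\begin{equation}
\langle h|=\langle S|\prod_aT_1(\xi_a)^{h_a},\qquad h\in\{0,\dots,n-1\}^{\N},
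\end{equation}
form a basis of $\cH^*$.
\end{lemma}

\begin{proof}
Choose numbers $c_a$ such that $\sum_ac_aK_a$ has simple spectrum. Consider the discriminant of the characteristic polynomial of $\sum_ac_aX_a$, and the determinant of the covectors $\langle S|\prod_aX_a^{h_a}$. Both are rational in the parameters, and by \eqref{q1} both are nonzero at $q=1$. Indeed, the second is there the determinant of a tensor power of the Vandermonde matrix $(\kk_i^h)$, times the product of the coordinates of $\langle S|$.
\end{proof}

\section{Transfer matrix spectrum}

\subsection{Discrete characterization of the spectrum}

For a diagonal matrix $\kappa$ and $x\in\mathbb C^{\N}$, define $u_0=1$ and
\begin{equation}\label{rec}
u_m(\la)=\sigma_m(\kappa)+[q]\sum_{a=1}^{\N}\frac{\xi_a^2\,x_a\,u_{m-1}(\xi_a/q)}{\la^2-\xi_a^2},\qquad 1\le m\le n .
\end{equation}
Consider the system
\begin{equation}\label{sys}
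F_a(x):=u_n(\xi_a/q)=0,\qquad 1\le a\le\N .
\end{equation}
Evaluating \eqref{rec} at the points $\xi_a/q$ gives the closed form\footnote{The matrix $L$ is a form of the trigonometric Ruijsenaars--Schneider Lax matrix, whose relation to spin chains is known from \cite{GZZ,BLZZ}. We do not use that relation.}
\begin{equation}\label{lax}
F(x)=\prod_{i=1}^n(\kappa_i-L)\,(1,\dots,1)^{t},\qquad
L_{ab}=\frac{[q]\,\xi_b^2\,x_b}{\xi_b^2-\xi_a^2/q^2},
\end{equation}
so \eqref{sys} consists of $\N$ equations of degree $n$.

This system is a rewriting of Proposition \ref{fusion}. Let $t_m=u_m\prod_{r=0}^{m-1}d(\la/q^r)$ be scalar functions, and impose on $t_m,u_m$ the conditions (a)--(c). Condition (c) reads
\begin{equation}\label{c}
(d\,u_m)(\xi_a)=t_1(\xi_a)\,u_{m-1}(\xi_a/q),
\end{equation}
and so prescribes the residues of $u_m$. Hence the $u_m$ are given by \eqref{rec}, with $\kappa=Kq^\nu$ and with $x_a$ related to $t_1(\xi_a)$ as in \eqref{X}. Condition (b) is then equivalent to \eqref{sys}. What remains of (a) are the \emph{sum rules}
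\begin{equation}\label{sum}
u_m(0)=\sigma_m(Kq^{-\nu}),\qquad 1\le m\le n ,
\end{equation}
of which the last follows from \eqref{sys}. The interpolation formulae of \cite{MN} fix $u_m(0)+u_m(\infty)$ rather than $u_m(\infty)$. Together with the sum rules they also express exactly (a)--(c), so the two formulations have the same solutions.

The same computation applies to the operators $U_m$, and gives by induction on $m$:
\begin{itemize}
\item[$(*)$] On a joint eigenvector of the $X_a$ in $\cH_\nu$, with eigenvalues $x_a$, each $U_m$ acts as the function $u_m$ with $\kappa=Kq^\nu$. In particular $x$ satisfies \eqref{sys} and \eqref{sum}.
\end{itemize}

\begin{theorem}\label{main}
Let $K$ be diagonal with distinct eigenvalues, and let $q$ not be a root of unity.
\begin{itemize}
\item[(i)] Assume \eqref{adm} and
\begin{equation}\label{nr}
\kk_i\ne q^r\kk_j\qquad\text{for } i\ne j \text{ and all integers } |r|\le2\N ,
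\end{equation}
which excludes finitely many $q$. The eigenvalues of $T_1$ on $\cH_\nu$ are exactly the functions $t_1=d\,u_1$, where $\kappa=Kq^\nu$ and $x$ solves \eqref{sys} and \eqref{sum}. Equivalently, they are the first members of the sequences $t_1,\dots,t_n$ satisfying (a)--(c). The spectrum of $T_1$ is the union of these sets over $\nu$.
\item[(ii)] Generically, $T_1$ is diagonalizable with simple spectrum, and the eigenvector with eigenvalue $t_1$ is given, up to a factor, by
\begin{equation}\label{wave}
\langle h|t\rangle=\prod_at_1(\xi_a)^{h_a}.
\end{equation}
\end{itemize}
\end{theorem}

We use the following standard facts \cite[Section 5.2]{GH}. Let $\N$ polynomials of degree at most $n$ in $\N$ variables be given, whose homogeneous parts of degree $n$ vanish simultaneously only at $0$. Then they have at most $n^{\N}$ common zeros (B\'ezout). Any neighbourhood of such a zero contains a zero of every sufficiently small perturbation of the system (Rouch\'e).

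The main step is to solve \eqref{sys} without the sum rules.

\begin{proposition}\label{key}
Let $\kappa$ be any diagonal matrix. Let $\widetilde X_a$ act on each $\cH_\mu$ as the operator $X_a$ of the chain with twist $\kappa q^{-\mu}$. The solutions of \eqref{sys} are exactly the joint eigenvalues of the commuting operators $\widetilde X_1,\dots,\widetilde X_{\N}$.
\end{proposition}

\begin{proof}
Every joint eigenvalue is a solution by $(*)$, since $(\kappa q^{-\mu})q^\mu=\kappa$ for every $\mu$.

\emph{There are at most $n^{\N}$ solutions.} By \eqref{lax}, the part of degree $n$ of $F$ is obtained by setting $\kappa=0$. So it suffices to show that, for $\kappa=0$, every solution is zero. In this case
\[
u_m=\frac{p_m(\la^2)}{\prod_a(\la^2-\xi_a^2)},\qquad \deg p_m<\N\qquad(m\ge1).
\]
By \eqref{sys}, $p_n$ has $\N$ roots, so $u_n=0$. Suppose that $u_{m+1}=0$ with $m\ge1$. Its residues give $x_au_m(\xi_a/q)=0$ for each $a$. If $u_m(\xi_a/q)=0$, then $p_m$ vanishes at $\xi_a^2/q^2$. If $x_a=0$, then $u_m$ has no pole at $\xi_a$, and $p_m$ vanishes at $\xi_a^2$. Thus $p_m$ has $\N$ distinct roots, and $u_m=0$. Descending to $u_1=0$ gives $x=0$.

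\emph{All solutions are joint eigenvalues.} At $q=1$ we have $\widetilde X_a=\kappa_a$, the matrix $\kappa$ acting on site $a$. By the discriminant argument of Lemma \ref{basis}, the $\widetilde X_a$ have $n^{\N}$ distinct joint eigenvalues for a dense set of parameters $(q,\xi,\kappa)$. For these parameters there is no room for another solution. For any other parameters, Rouch\'e's theorem shows that each solution is a limit of solutions with parameters in the dense set. A limit of joint eigenvalues is a joint eigenvalue, by compactness of the unit sphere of $\cH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Every eigenvalue has the stated form by $(*)$. Conversely, let $x$ solve \eqref{sys} and \eqref{sum} with $\kappa=Kq^\nu$. By Proposition \ref{key}, $x$ is a joint eigenvalue on some $\cH_\mu$ for the twist $Kq^{\nu-\mu}$. Applying $(*)$ to that chain and comparing with \eqref{sum}, we get
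\[
\sigma_m(Kq^{\nu-2\mu})=u_m(0)=\sigma_m(Kq^{-\nu}),\qquad 1\le m\le n .
\]
So the numbers $\kk_iq^{\nu_i-2\mu_i}$ are a permutation of the numbers $\kk_jq^{-\nu_j}$. By \eqref{nr} the permutation is trivial. As $q$ is not a root of unity, $\mu_i=\nu_i$ whenever $\kk_i\ne0$. At most one $\kk_i$ vanishes, and both weights have sum $\N$, so $\mu=\nu$. The twist is therefore $K$, and $d\,u_1$ is an eigenvalue on $\cH_\nu$. This proves (i).

Part (ii) follows from Lemma \ref{basis}: an eigenvector satisfies $\langle h|t\rangle=\langle S|t\rangle\prod_at_1(\xi_a)^{h_a}$, and these coordinates cannot all vanish.
\end{proof}

\subsection{Characterization by the quantum spectral curve}

Fix $i$ with $\kk_i\ne0$. Put $\M=\N-\nu_i$ and $\delta_l(\la)=\kk_i^{\,l}\prod_{r=0}^{l-1}d(q^{1-r}\la)$ for $0\le l\le n$.

\begin{theorem}\label{curve}
Let $K$ and $q$ be as in Theorem \ref{main}, with $(q,\xi)$ generic. Let $t_0=1$, and let $t_1,\dots,t_n$ satisfy (a) and (b) for the weight $\nu$. They are the eigenvalues of $T_1,\dots,T_n$ on a vector $|t\rangle\in\cH_\nu$ if and only if
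\begin{equation}\label{qsc}
\sum_{l=0}^n(-1)^l\delta_l(\la)\,\varphi(\la/q^l)\,t_{n-l}(\la/q^l)=0
\end{equation}
has a solution $\varphi(\la)=\prod_{j=1}^{\M}[\la/\la_j]$ with $\varphi(\xi_a)\ne0$ for all $a$. This solution is unique up to sign and, up to a factor,
\begin{equation}\label{wave2}
\langle h|t\rangle=\prod_a\delta_1(\xi_a)^{h_a}\,\varphi(\xi_a/q)^{h_a}\,\varphi(\xi_a)^{n-1-h_a}.
\end{equation}
\end{theorem}

\begin{proof}
Let $\varphi$ be any nonzero element of the span of $\la^{-\M},\la^{2-\M},\dots,\la^{2\N-\M}$. Division by $\prod_{r=-1}^{n-1}d(\la/q^r)$ turns the left side of \eqref{qsc} into
\[
G(\la)=\sum_{l=0}^n(-\kk_i)^l\,\frac{u_{n-l}(\la/q^l)\,\varphi(\la/q^l)}{d(\la/q^{l-1})} .
\]
By (a) and (b), the only possible poles of $G$ in $\mathbb C^*$ are simple poles at $\pm q^l\xi_a$, $0\le l<n$, coming from the terms $l$ and $l+1$. They all cancel if and only if
\begin{equation}\label{res}
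(d\,u_m)(\xi_a)\,\varphi(\xi_a)=\delta_1(\xi_a)\,\varphi(\xi_a/q)\,u_{m-1}(\xi_a/q)
\end{equation}
for all $a$ and $1\le m\le n$. For $m=1$ this is
\begin{equation}\label{bax}
t_1(\xi_a)\,\varphi(\xi_a)=\delta_1(\xi_a)\,\varphi(\xi_a/q).
\end{equation}
If \eqref{qsc} holds and $\varphi(\xi_a)\neq0$, then \eqref{res} and \eqref{bax} give \eqref{c}. Theorem \ref{main} and $(*)$ then prove the ``if'' part, and \eqref{bax} turns \eqref{wave} into \eqref{wave2}.

\emph{Existence.} Conversely, let the $t_m$ be eigenvalues. Choose $\varphi\ne0$ satisfying \eqref{bax}; these are $\N$ linear equations in $\N+1$ unknowns. By \eqref{c} it satisfies \eqref{res}, so $G$ has no pole in $\mathbb C^*$. If $\la^s$ is the dominant power in $\varphi$ as $\la^{\pm1}\to\infty$, then (a) gives
\begin{equation}\label{asy}
G(\la)=C\la^{s\mp\N}\Bigl(\prod_{j=1}^n\bigl(\kk_jq^{\pm\nu_j}-\kk_iq^{\pm\N-s}\bigr)+o(1)\Bigr),\qquad C\ne0 .
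\end{equation}
Thus $\la^{\M-\N}G$ is bounded at $\infty$. It tends to zero at $0$, because either $s>-\M$, or $s=-\M$ and the factor $j=i$ vanishes. Hence $G=0$.

\emph{Degree and uniqueness.} Since $G=0$, the product in \eqref{asy} vanishes at both ends. By \eqref{nr}, applied first at $\infty$ and then at $0$, only the factor $j=i$ can vanish. So the highest and lowest powers in $\varphi$ are $\la^{\M}$ and $\la^{-\M}$, and a multiple of $\varphi$ has the required form. As every nonzero solution of \eqref{bax} has highest power $\la^{\M}$, any two solutions are proportional.

\emph{Nonvanishing.} If $\varphi(\xi_a)=0$, then $\varphi(\xi_a/q)=0$ by \eqref{bax}. So $\Phi=\varphi\,|t\rangle$ has the form $[\la/\xi_a][q\la/\xi_a]\Psi(\la)$, where $\Psi\ne0$ is a combination of $\la^{2-\M},\la^{4-\M},\dots,\la^{\M-2}$ with coefficients in $\cH_\nu$. By \eqref{bax},
\[
X_b\,\Phi(\xi_b)=\kk_i\prod_{c\ne b}\frac{[q\xi_b/\xi_c]}{[\xi_b/\xi_c]}\;\Phi(\xi_b/q),\qquad 1\le b\le\N .
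\]
Regard this as a linear system for $\Psi$. At $q=1$ it says that the component of $\Phi$ along $e_{w_1}\otimes\dots\otimes e_{w_{\N}}$ vanishes at the $\M$ points $\xi_b$ with $w_b\ne i$. The same component of $\Psi$ then vanishes at $\M-1$ or more points with distinct squares, so it is zero. A maximal minor of the system is therefore nonzero at $q=1$, and hence generically. This contradicts $\Psi\ne0$.
\end{proof}

In the ``if'' part, $t_1$ need only be assumed holomorphic on $\mathbb C^*$. Indeed, solving $G=0$ for $u_1$ shows that it satisfies (a) as soon as $u_2,\dots,u_n$ do.

\subsection{Non-diagonal twists}

The same proof covers the other twists of \cite[Theorem 3.1]{MN}, for every $n$. Let $\ell$ be prime to $n$, and let $K_{kp}\ne0$ exactly when $p-k\equiv\ell \pmod n$. Then $K$ has simple spectrum and $K\otimes K$ commutes with $R$. Moreover $K^{\otimes n}$ acts on $W_n$ by $\det K$, because $\sum_{p>1}s_{1p}=0$. So (b) and (c) hold as before.

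Let $\theta_m$ be the fractional part of $m\ell/n$. The matrix $\la^{-2\ell/n}D(\la)^{-1}KD(\la)$ is a Laurent polynomial in $\la^2$. The proof of (a) therefore shows that $\la^{-2\theta_m}U_m$ is rational in $\la^2$, with the same possible poles in $\mathbb C^*$, and that $U_m$ is bounded at $0$ and $\infty$. As $0<\theta_m<1$ for $0<m<n$, the recursion \eqref{rec} becomes
\[
u_m(\la)=\delta_{mn}\,q^{\N}\det K+[q]\sum_a(\la/\xi_a)^{2\theta_m}\,\frac{\xi_a^2\,x_a\,u_{m-1}(\xi_a/q)}{\la^2-\xi_a^2}.
\]
The top-degree part of \eqref{sys} is obtained by dropping the constant term. The proof of Proposition \ref{key} now applies with $\widetilde X_a=X_a$ and with $K$ held fixed. Hence, under \eqref{adm} alone and without sum rules, the eigenvalues of $T_1$ are exactly the functions $d\,u_1$ with $x$ solving \eqref{sys}. Lemma \ref{basis} and Theorem \ref{main}(ii) also hold, the coordinates of $\langle S|$ being taken in a product eigenbasis of $K$.

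\appendix
\section{Role of the hypotheses}

\paragraph{The sum rules are needed.} Take $\N=1$, $\nu_j=1$ and $\det K\ne0$. Put $c=(q+q^{-1})/2$, and let $K'$ be $K$ with $\kk_j$ replaced by $c\kk_j$. The interpolation formulae of \cite{MN} read
\[
u_m(\la)=\sigma_m(K')+\frac{[q]}2\,\frac{\la^2+\xi_1^2}{\la^2-\xi_1^2}\,x\,u_{m-1}(\xi_1/q).
\]
Thus $u_m(\xi_1/q)=\sigma_m(K')-cx\,u_{m-1}(\xi_1/q)$, and the equation of \cite[Theorem 5.1]{MN} is $\det(K'-cx)=0$. Besides $x=\kk_j$, it has the roots $x=\kk_p/c$, $p\ne j$. For generic $q$ these are not eigenvalues of $X_1=K$.

For such a root, $\sum_mu_m(\la)w^m$ is divisible by $1+w\kk_i$ for every $i\ne j,p$. For $n\ge3$, the existence argument in Theorem \ref{curve} then still produces a solution of \eqref{qsc} with $\M=1$. So the asymptotic conditions are needed in that theorem too.

\paragraph{Resonant values of $q$ must be excluded.} Let all ratios $\xi_{a+1}/\xi_a$ tend to infinity, a limit familiar from completeness proofs for the Bethe ansatz \cite{Res}. By (R1), $X_a$ tends to the diagonal matrix with entries
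\begin{equation}\label{lim}
\kk_{w_a}\,q^{\#\{b<a:\,w_b=w_a\}-\#\{b>a:\,w_b=w_a\}} .
\end{equation}
Under \eqref{nr}, different words $w$ give different joint eigenvalues. So the spectrum is in fact simple for almost all inhomogeneities at \emph{every} $q$ allowed in Theorem \ref{main}(i).

Now take $\kk_1=q\kk_2\ne0$, $\N=3$, $\nu=(3,0,\dots,0)$ and $\mu=(2,1,0,\dots,0)$. The matrices $Kq^{\nu-2\mu}$ and $Kq^{-\nu}$ have the same entries up to order. By $(*)$, every joint eigenvalue on $\cH_\mu$ for the twist $Kq^{\nu-\mu}$ solves \eqref{sys} and \eqref{sum} for the weight $\nu$. By \eqref{lim} there are three of them for almost all inhomogeneities, whereas $\dim\cH_\nu=1$. So Theorem \ref{main}(i) fails. Such inclusions of spectra at special twists are known from \cite{PS}.

\paragraph{The SoV basis has further exceptional values of $q$.} Take $n=\N=2$. By the first sum rule, $X_1+X_2=\sum_i\kk_i[q^{\nu_i}]/[q]$ on $\cH_\nu$. Also $X_1X_2=K_1\hat R_{12}(\xi_1/\xi_2)\hat R_{21}(\xi_2/\xi_1)K_2$ is a scalar multiple of $K\otimes K$. The operators $1$, $X_1+X_2$ and $K\otimes K$ are scalar on each of the three weight spaces, and the determinant of these scalars is
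\[
\pm(\kk_1-\kk_2)\bigl((\kk_1+\kk_2)^2-2(q+q^{-1})\kk_1\kk_2\bigr).
\]
When it vanishes, for instance for $K=\diag(1,2)$ and $q+q^{-1}=9/4$, the covectors $\langle h|$ are dependent for all inhomogeneities and all $\langle S|$.

\end{document}
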